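\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\induce}[2]{#1\langle #2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Highly connected spanning subdigraphs induced by partitions with a bounded number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertices of a digraph is $k$-strong if the arcs between different parts form a $k$-strong spanning subdigraph. Thomassen conjectured that, for undirected graphs of sufficiently high connectivity, two parts are enough. Bang-Jensen, Bessy, Havet and Yeo showed that this fails for digraphs, already when $k=1$. We prove that the directed statement is true with a bounded number of parts and a linear bound on the connectivity: every $5k$-strong digraph has a $k$-strong $20$-partition. In fact, it is enough that the digraph be $k$-strong and have minimum semi-degree at least $5k$. On the other hand, at least five parts are needed. We construct digraphs of arbitrarily high connectivity with no $3$-arc-strong $4$-partition and no $2$-arc-strong $3$-partition. Deciding whether a $3$-strong $4$-partition exists is ${\cal NP}$-complete, whatever fixed connectivity is required of the input.

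\medskip
\noindent{\bf Keywords:} vertex partition, spanning multipartite subdigraph, strong connectivity, minimum semi-degree, critical arc.
\end{abstract}

\section{Introduction}

An {\bf $r$-partition} of a (di)graph $D$ is a partition ${\cal P}=(V_1,\ldots,V_r)$ of its vertex set, in which parts may be empty. We write $B_D({\cal P})$ for the spanning $r$-partite sub(di)graph formed by the edges or arcs whose ends lie in different parts. The partition is {\bf $k$-strong} (resp.\ {\bf $k$-arc-strong}) when $B_D({\cal P})$ is.

A maximum cut of a graph retains half of its edge-connectivity (see \cite{BBHY}). Vertex-connectivity is harder to retain. Thomassen \cite{Tho} conjectured that, for some function $f$, every $f(k)$-connected graph has a spanning bipartite $k$-connected subgraph. Bounds which also involve the order $n$ were obtained by Delcourt and Ferber \cite{DF} and by Yuster \cite{Yus}. Recently, Gutin, Hao and Zhou \cite{GHZ} proved the bound $O(k\log(n/k))$, and Christoph, Hunter and Sudakov \cite{CHS} showed that a constant fraction of the connectivity can be retained when the connectivity is $\omega(\log n)$. Lower bounds are given by Belgi and Nutov \cite{BN}.

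Bang-Jensen, Bessy, Havet and Yeo looked for a directed analogue and found that none exists with two parts.

\begin{theorem}[\cite{BBHY}]\label{thm:two}
There are eulerian digraphs of arbitrarily high vertex-connectivity that have no strong $2$-partition.
\end{theorem}

Bang-Jensen, Havet, Kriesell and Yeo \cite{BHKY} then allowed more parts. They proved that every $k$-arc-strong digraph has a $k$-arc-strong $(2k+1)$-partition, and that $2k+1$ cannot be lowered. In particular, three parts suffice for $k=1$. As their number of parts grows with $k$, the directed counterpart of Thomassen's conjecture is the following.

\begin{problem}\label{prob}
Are there a constant $r$ and a function $f$ such that every $f(k)$-strong digraph has a $k$-strong $r$-partition? If so, can one take $r=3$?
\end{problem}

We answer both questions. The answer to the first is yes, with $f$ linear. Moreover, large degrees are enough to prevent any loss of connectivity. Below, $\kappa$ denotes the vertex-connectivity and $\delta^0$ the minimum semi-degree.

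\begin{theorem}\label{thm:main}
For every integer $q\geq 5$, every strong digraph $D$ has a $4q$-partition $\cal P$ such that
\[
\kappa(B_D({\cal P}))\ \geq\ \min\Big\{\kappa(D),\ \Big(1-\frac4q\Big)\delta^0(D)\Big\}.
\]
In particular, every $k$-strong digraph with $\delta^0\geq 5k$, and so every $5k$-strong digraph, has a $k$-strong $20$-partition.
\end{theorem}

The answer to the second question is no, and four parts fail as well.

\begin{theorem}\label{thm:four}
For every $p$, there is a $p$-strong digraph which has no $2$-arc-strong $3$-partition and no $3$-arc-strong $4$-partition.
\end{theorem}

Thus the least $r$ in Problem~\ref{prob} lies between $5$ and $20$. We do not determine its exact value.

Theorem~\ref{thm:main} is proved in two steps. In Section~\ref{sec:deg} we find a partition that retains a fixed fraction of every in-degree and out-degree. In Section~\ref{sec:conn} we show that \emph{any} partition which retains semi-degree $k$ in a $k$-strong digraph becomes $k$-strong once each part is suitably split into four. This reduction of connectivity to degrees rests on a theorem of Mader \cite{Mad} about critical arcs. It also yields a polynomial-time algorithm which retains half of the connectivity with $36$ parts. In Section~\ref{sec:four} we prove Theorem~\ref{thm:four} together with the corresponding ${\cal NP}$-completeness result. Some questions are collected in Section~\ref{sec:rem}.

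\section{Notation}

For undefined terms we refer to \cite{BG}. Digraphs are finite, have at least two vertices, and have neither loops nor parallel arcs. Cycles of length $2$ are allowed. We put $[r]=\{1,\ldots,r\}$. The subdigraph of $D$ induced by $X$ is $\induce{D}{X}$. The {\bf minimum semi-degree} $\delta^0(D)$ is the least of all the in-degrees and out-degrees of $D$. A digraph is {\bf complete} if it contains both arcs between any two vertices.

A digraph $D$ is {\bf $k$-strong} if it has more than $k$ vertices and $D-W$ is strong whenever $|W|<k$. The largest such $k$ is $\kappa(D)$, so $\kappa(D)\leq\delta^0(D)$. A digraph is {\bf $k$-arc-strong} if it stays strong after the deletion of any set of fewer than $k$ arcs. Every $k$-strong digraph is $k$-arc-strong.

We identify an $r$-partition with the colouring $c:V(D)\to[r]$ whose colour classes are its parts, and we also write $B_D(c)$. Colourings are not assumed to be proper unless we say so.

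\section{Partitions that retain the semi-degrees}\label{sec:deg}

It is shown in \cite{BHKY} that six parts can retain a third of the minimum semi-degree. We use the following variant, which already works with five parts. The idea of weighting the vertices by a Perron eigenvector is taken from work on out-degrees, see \cite{Alon,GKP,KS}.

\begin{lemma}\label{lem:perron}
Let $q\geq5$. Every strong digraph $D$ has a $q$-partition $c$ such that $B=B_D(c)$ satisfies $d^+_B(v)\geq(1-4/q)d^+_D(v)$ and $d^-_B(v)\geq(1-4/q)d^-_D(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $a(u,v)$ be $1$ if $uv$ is an arc and $0$ otherwise, and put
\[
m(u,v)=\frac{a(u,v)}{d^+_D(u)}+\frac{a(v,u)}{d^-_D(u)}.
\]
The matrix $m$ is non-negative and irreducible, and each of its rows sums to $2$. By the Perron--Frobenius theorem, there are positive numbers $\pi_v$ with $\sum_u\pi_um(u,v)=2\pi_v$ for all $v$. Give each pair $\{u,v\}$ the weight $\pi_um(u,v)+\pi_vm(v,u)$. The pairs containing $v$ then have total weight $4\pi_v$.

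Choose $c:V(D)\to[q]$ so that the total weight of the monochromatic pairs is minimum. Since recolouring $v$ does not decrease this weight, the monochromatic pairs containing $v$ have weight at most $4\pi_v/q$. Hence
\[
\sum_{u:\,c(u)=c(v)}m(v,u)\leq \frac4q .
\]
The left-hand side is the proportion of out-neighbours of $v$ with colour $c(v)$ plus the proportion of in-neighbours of $v$ with colour $c(v)$. The lemma follows.
\end{proof}

For the algorithm we use instead the two greedy passes of Kreutzer, Oum, Seymour, van der Zypen and Wood \cite{KOSZW}.

\begin{lemma}\label{lem:greedy}
Given a digraph $D$, one can find in polynomial time a $9$-partition $c$ such that $B_D(c)$ retains at least half of the in-degree and half of the out-degree of every vertex.
\end{lemma}

\begin{proof}
Order the vertices arbitrarily and colour them in this order. When we reach $v$, at most one colour appears on more than half of its earlier in-neighbours, and at most one appears on more than half of its earlier out-neighbours. Choose $c_1(v)\in[3]$ different from these. Define $c_2$ in the same way for the reverse order. Then $c=(c_1,c_2)$ is as required.
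\end{proof}

\section{$k$-strong partitions}\label{sec:conn}

\subsection{Critical arcs}

Let $H$ be a $k$-strong digraph. An arc $uv$ is {\bf critical} if $H-uv$ is not $k$-strong, and {\bf heavy} if $d_H^+(u)>k$ and $d^-_H(v)>k$. The next lemma is a form of Mader's theorem \cite{Mad} on alternating cycles of critical arcs. We apply it to digraphs that are not minimally $k$-strong, so we include a proof.

\begin{lemma}\label{lem:mader}
Let $F$ be a non-empty set of heavy critical arcs in a $k$-strong digraph $H$. Then some $uv\in F$ is the only arc of $F$ with tail $u$, or the only arc of $F$ with head $v$.
\end{lemma}

\begin{proof}
A {\bf split} for an arc $e$ is a partition $(X,W,Y)$ of $V(H)$ such that $|W|\leq k-1$ and $e$ is the unique arc from $X$ to $Y$. Every critical arc has a split. Among all splits for arcs of $F$, choose one with $\min\{|X|,|Y|\}$ as small as possible, and let $e=uv$ be its arc. Reversing all arcs if necessary, we may assume that $|X|\leq|Y|$.

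Suppose that $F$ contains a second arc $e'=uv'$, and let $(X',W',Y')$ be a split for it. By the uniqueness in the definition of a split, $v\notin Y'$ and $v'\notin Y$. Put $Z=X\cap X'$, so that $u\in Z$, and put
\begin{align*}
N&=(W\cap X')\cup(W\cap W')\cup(X\cap W'),\\
N'&=(W\cap Y')\cup(W\cap W')\cup(Y\cap W').
\end{align*}

We first show that $|N|\geq k-1$. Apart from $e$ and $e'$, every arc leaving $Z$ has its head in $N$. If $Z=\{u\}$, this gives $k+1\leq d^+_H(u)\leq|N|+2$. Otherwise $H-(N\cup\{u\})$ has no path from the non-empty set $Z\setminus\{u\}$ to $v$, and so $|N|+1\geq k$.

Consequently $|N'|=|W|+|W'|-|N|\leq k-1$. Neither $e$ nor $e'$ has its head in $Y\cap Y'$, so every arc entering $Y\cap Y'$ has its tail in $N'$. As $H-N'$ is strong and contains $u$, it follows that $Y\cap Y'=\emptyset$.

Finally, $|N|\geq|W|$ means that $|X\cap W'|\geq|W\cap Y'|$. Therefore
\[
|Y'|=|X\cap Y'|+|W\cap Y'|\leq|X\cap Y'|+|X\cap W'|=|X|-|Z|<|X|,
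\]
which contradicts the choice of $(X,W,Y)$.
\end{proof}

\begin{corollary}\label{cor:deg}
The heavy critical arcs of a $k$-strong digraph form a digraph whose underlying graph is $3$-degenerate, and hence properly $4$-colourable.
\end{corollary}

\begin{proof}
Let $X$ be a non-empty vertex set, and let $F$ consist of the heavy critical arcs with both ends in $X$. By Lemma~\ref{lem:mader}, we can delete the arcs of $F$ one by one so that each deletion brings an in-degree or an out-degree of $(X,F)$ down to zero. There are $2|X|$ such degrees, and the last deletion brings down two of them. Hence $|F|\leq2|X|-1$, and some vertex of $X$ is incident with at most three arcs of $F$.
\end{proof}

\subsection{From semi-degree to connectivity}

\begin{theorem}\label{thm:refine}
Let $D$ be a $k$-strong digraph and let $c$ be a $q$-partition with $\delta^0(B_D(c))\geq k$. Then $c$ can be refined to a $k$-strong $4q$-partition, and such a refinement can be found in polynomial time.
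\end{theorem}

\begin{proof}
Put $B=B_D(c)$. Let $F\subseteq A(D)\setminus A(B)$ be an inclusion-wise minimal set such that $H=B+F$ is $k$-strong. It exists because $D$ is $k$-strong. By minimality, every arc $uv\in F$ is critical in $H$. It is also heavy, since
\[
d^+_H(u)\geq d^+_B(u)+1>k\qquad\mbox{and}\qquad d^-_H(v)\geq d^-_B(v)+1>k.
\]
By Corollary~\ref{cor:deg}, there is a colouring $c':V(D)\to[4]$ in which the ends of each arc of $F$ receive different colours. Now consider the colouring $(c,c')$. Its first coordinate separates the ends of the arcs of $B$, and its second coordinate separates the ends of the arcs of $F$. So $B_D((c,c'))$ contains $H$ and is $k$-strong.

To find $F$, start from $D$, examine the arcs outside $B$ one at a time, and delete each arc whose deletion leaves the current digraph $k$-strong. This test is polynomial by standard flow computations. The colouring $c'$ is obtained greedily from a degeneracy ordering.
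\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $q$-partition $c$ of Lemma~\ref{lem:perron}, and apply Theorem~\ref{thm:refine} with $k=\min\{\kappa(D),\delta^0(B_D(c))\}$. The last assertion of the theorem is the case $q=5$.
\end{proof}

With Lemma~\ref{lem:greedy} in place of Lemma~\ref{lem:perron}, the same argument gives the following.

\begin{corollary}
Given a strong digraph $D$, one can find in polynomial time a $36$-partition $\cal P$ with
\[
\kappa(B_D({\cal P}))\geq\min\{\kappa(D),\lceil\delta^0(D)/2\rceil\}\geq\lceil\kappa(D)/2\rceil .
\]
\end{corollary}

For $d\geq k\geq1$, let $r(k,d)$ be the least $r$ such that every $k$-strong digraph with $\delta^0\geq d$ has a $k$-strong $r$-partition. Theorem~\ref{thm:main} determines this function up to a constant factor.

\begin{corollary}
For all $d\geq k\geq 1$,
\[
\frac{d+1}{d-k+1}\ \leq\ r(k,d)\ \leq\ \frac{16d}{d-k+1}+4 .
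\]
\end{corollary}

\begin{proof}
In a $k$-strong partition of the complete digraph on $d+1$ vertices, each part has at most $d+1-k$ vertices. This gives the lower bound. For the upper bound, let $q=\lfloor4d/(d-k+1)\rfloor+1$. Then $q\geq5$ and $(1-4/q)d>k-1$, so Theorem~\ref{thm:main} provides a $k$-strong $4q$-partition.
\end{proof}

\section{$3$-strong $4$-partitions}\label{sec:four}

We derive Theorem~\ref{thm:four} from a reduction from graph $4$-colourability. As in the proof of Theorem~\ref{thm:two} in \cite{BBHY}, gadgets are attached to so many sets that one of these sets must be monochromatic. In our construction the gadgets are strung along long paths, and strong connectivity forces one whole path to be properly coloured. The monochromatic sets leave only two colours for certain stretches of that path. Two stretches with disjoint pairs of colours then exclude all four colours from the vertex between them.

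\subsection{The digraph $D(G,p)$}

Let $p\geq9$, and let $G$ be a graph with at least one edge.

\medskip\noindent{\bf The set $L$.}
For each $v\in V(G)$ take a set $L_v$ of $4p$ new vertices, and let their union $L$ induce a complete digraph. Let $\cal T$ be the family of all sets $T_u\cup T_v$, where $uv\in E(G)$ and $T_u\subseteq L_u$, $T_v\subseteq L_v$ have $p$ elements each.

\medskip\noindent{\bf The set $R$.}
Take a complete digraph on a set $R_0$ of $4p$ new vertices. For each $p$-subset $Z$ of $R_0$, add a set $R_Z$ of $4p$ new vertices and all arcs from $Z$ to $R_Z$. Let $R$ be the union of $R_0$ and the sets $R_Z$, and add all arcs from $R$ to $L$. Let $\cal S$ be the family of all $p$-sets that are contained in $R_0$ or in a single $R_Z$.

\medskip\noindent{\bf The gadget $Q(S,T)$.}
Let $S\in\cal S$ and $T\in\cal T$. Take a directed path on new vertices, made of the consecutive pieces
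\[
U,\quad x,\quad M,\quad M',\quad y,\quad U'.
\]
Here $x$ and $y$ are single vertices, $U$ and $U'$ have $10p^2$ vertices each, and $M$ and $M'$ have $2p$ vertices each. In each of $U,M,M',U'$, number the vertices from $1$ along the path and call them {\bf odd} or {\bf even} accordingly. Each of these four pieces starts with an odd vertex and ends with an even one. An {\bf odd window} of a piece is a set of $p$ successive odd vertices of it. An {\bf even window} is defined likewise.

To every vertex $v$ of the path we assign two sets $I(v)$ and $O(v)$ as follows, and we add all arcs from $I(v)$ to $v$ and from $v$ to $O(v)$.
\begin{center}
\begin{tabular}{l|l|l}
 & $I(v)$ & $O(v)$\\ \hline
$v\in U\cup U'$ & $S$ & $T$\\
$v=x$ & the even window of $M$ & an odd window of $U$\\
$v\in M$ & an even window of $U'$ & an odd window of $U$\\
$v\in M'$ & an odd window of $U'$ & an odd window of $U$\\
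$v=y$ & an even window of $U'$ & the odd window of $M'$
\end{tabular}
\end{center}
We choose all these windows pairwise disjoint and avoiding the first vertex of $U$. This is possible because each of $U,U'$ must supply $4p+1$ windows, and $(4p+1)p\leq5p^2-1$.

\medskip\noindent{\bf The paths $P_i$.}
Choose distinct vertices $\ell_1,\ldots,\ell_p\in L$ and $r_1,\ldots,r_p\in R_0$. For each $i\in[p]$, take a new copy of $Q(S,T)$ for every $(S,T)\in{\cal S}\times{\cal T}$. Add arcs that join $\ell_i$, the paths of these copies in any order, and $r_i$ into a single directed path $P_i$ from $\ell_i$ to $r_i$.

\medskip
This completes the definition of $D=D(G,p)$. The paths $P_1,\ldots,P_p$ are pairwise disjoint, and $D$ has the following properties.
\begin{enumerate}
\item[(1)] An arc that lies on none of the $P_i$ has its tail in $R$, or has its head in $L$, or goes from a vertex of some $P_i$ to an earlier vertex of the same path.
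\item[(2)] A gadget vertex $v$ has at most two in-neighbours outside $I(v)$ and at most two out-neighbours outside $O(v)$. If $v$ is one of the first two vertices of $U$, it has only one of each.
\end{enumerate}
Property (2) holds because these neighbours are the predecessor and successor of $v$ on its path, and possibly the one vertex to which a window containing $v$ was assigned.

\begin{lemma}\label{lem:conn}
Let $j\in[p]$, and let $H$ be a spanning subdigraph of $D$ which contains $P_1,\ldots,P_p$. Suppose that the following hold in $H$.
\begin{itemize}
\item[(a)] $\induce{H}{L}$ and $\induce{H}{R_0}$ are $j$-strong.
\item[(b)] Each vertex of $R$ has at least $j$ out-neighbours in $L$, and each vertex of $R\setminus R_0$ has at least $j$ in-neighbours in $R_0$.
\item[(c)] Each gadget vertex $v$ has at least $j$ in-neighbours in $I(v)$ and at least $j$ out-neighbours in $O(v)$.
\end{itemize}
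Then $H$ is $j$-strong. In particular, $D$ is $p$-strong.
\end{lemma}

\begin{proof}
Let $|W|<j$ and consider $H-W$. Both $L\setminus W$ and $R_0\setminus W$ induce strong digraphs. Some $P_i$ avoids $W$, and by (b) some arc goes from $R_0\setminus W$ to $L\setminus W$. So these two sets lie in one strong component $C$. By (b), $C$ contains all of $R\setminus W$.

By (c), a gadget vertex $v\notin W$ belongs to $C$ as soon as $I(v)\setminus W$ and $O(v)\setminus W$ are contained in $C$. In each gadget we apply this first to $U\cup U'$, then to $M\cup M'$, and last to $x$ and $y$. Thus $H-W$ is strong.
\end{proof}

\subsection{Partitions of $D(G,p)$}

\begin{theorem}\label{thm:red}
Let $p\geq 9$, let $G$ be a graph with at least one edge, and let $D=D(G,p)$.
\begin{itemize}
\item[(i)] If $G$ has no proper $4$-colouring, then $D$ has no $3$-arc-strong $4$-partition and no $2$-arc-strong $3$-partition.
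\item[(ii)] If $G$ has a proper $4$-colouring, then $D$ has a $3$-strong $4$-partition.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), let $c$ be a colouring of $D$ with at most four colours such that $H=B_D(c)$ is strong.

\begin{claim}\label{cl:path}
One of the paths $P_i$ is contained in $H$.
\end{claim}

\noindent{\em Proof of Claim~\ref{cl:path}.}
Suppose that every $P_i$ has an arc $e_i\notin A(H)$. Let $X$ consist of $L$ and, for each $i$, the vertices of $P_i$ up to and including the tail of $e_i$. Then $X$ is disjoint from $R$. By (1), the only arcs of $D$ leaving $X$ are $e_1,\ldots,e_p$. So no arc of $H$ leaves $X$, a contradiction.\hfill$\Diamond$

\begin{claim}\label{cl:mono}
There are monochromatic sets $S\in\cal S$ and $T\in\cal T$ of different colours.
\end{claim}

\noindent{\em Proof of Claim~\ref{cl:mono}.}
Each $L_v$ contains a monochromatic $p$-set $T_v$. As $G$ has no proper $4$-colouring, $T_u$ and $T_v$ have the same colour for some edge $uv$. Let $T=T_u\cup T_v$.

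The set $R_0$ also contains a monochromatic $p$-set $Z$. Every vertex of $R_Z$ has an in-neighbour in $H$, and this in-neighbour lies in $Z$. Hence the colour of $Z$ is absent from $R_Z$, and $R_Z$ contains a monochromatic $p$-set $Z'$ of another colour. One of $Z$ and $Z'$ differs in colour from $T$, and we take it as $S$.\hfill$\Diamond$

\medskip
Rename the colours so that $S$ has colour $1$ and $T$ has colour $2$. Consider the copy of $Q(S,T)$ on the path given by Claim~\ref{cl:path}. Consecutive vertices of this path have different colours.

Suppose first that $c$ uses at most three colours and $H$ is $2$-arc-strong. Then $\delta^0(H)\geq2$. By (2), each of the first two vertices of $U$ has, in $H$, an in-neighbour in $S$ and an out-neighbour in $T$. So both have the third colour, a contradiction.

Now suppose that $H$ is $3$-arc-strong. Then $\delta^0(H)\geq3$. By (2), every gadget vertex $v$ has, in $H$, an in-neighbour in $I(v)$ and an out-neighbour in $O(v)$. Consequently,
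\begin{equation}\tag{$*$}
\mbox{if $I(v)$ or $O(v)$ is monochromatic, then its colour is not $c(v)$.}
\end{equation}
By $(*)$, the colours $3$ and $4$ alternate along $U$, and also along $U'$. We may assume that the odd vertices of $U$ have colour $3$. There are two cases.

\medskip\noindent{\bf Case 1.} The even vertices of $U'$ have colour $4$. By $(*)$, no vertex of $M$ has colour $3$ or $4$, so $1$ and $2$ alternate along $M$. The predecessor of $x$ is an even vertex of $U$, and $O(x)$ consists of odd vertices of $U$. Hence $c(x)\notin\{3,4\}$. The successor of $x$ is an odd vertex of $M$, and $I(x)$ consists of even vertices of $M$. Hence $c(x)\notin\{1,2\}$, a contradiction.

\medskip\noindent{\bf Case 2.} The odd vertices of $U'$ have colour $4$. By $(*)$, the colours $1$ and $2$ alternate along $M'$. The predecessor of $y$ is an even vertex of $M'$, and $O(y)$ consists of odd vertices of $M'$. Hence $c(y)\notin\{1,2\}$. The successor of $y$ is an odd vertex of $U'$, and $I(y)$ consists of even vertices of $U'$. Hence $c(y)\notin\{3,4\}$, a contradiction. This proves (i).

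\bigskip
For (ii), let $f:V(G)\to[4]$ be a proper colouring. Give colour $f(v)$ to all of $L_v$. Give colour $1$ to half of $R_0$, colour $2$ to the other half, and colour $3$ to $R\setminus R_0$.

We colour the gadgets on each $P_i$ in their order along the path. For a copy of $Q(S,T)$, let $\gamma$ be a most frequent colour on $S$. It occurs there at least $p/2\geq3$ times. Colour the path of the gadget periodically with the three colours other than $\gamma$. Among the three cyclic shifts of this pattern, at most one gives the first vertex the colour of its predecessor, and at most one gives the last vertex the colour of $r_i$. Choose a shift that does neither.

Let $c$ be the resulting colouring and let $H=B_D(c)$. Then $H$ contains every $P_i$. We check the conditions of Lemma~\ref{lem:conn} with $j=3$. Each of $L$ and $R_0$ contains two colour classes of size at least $2p$, and the colour of $R\setminus R_0$ is absent from $R_0$. This gives (a) and (b). For (c), a vertex of $U\cup U'$ does not have colour $\gamma$, so it has three in-neighbours in $S$. Every $T\in\cal T$ contains two colours $p$ times each, and every window contains three colours at least $\lfloor p/3\rfloor\geq3$ times each. This gives the rest of (c). Hence $H$ is $3$-strong.
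\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We may assume that $p\geq9$. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:red}(i), the digraph $D(K_5,p)$ is as required.
\end{proof}

\begin{corollary}
For every fixed $p$, it is ${\cal NP}$-complete to decide whether a $p$-strong digraph has a $3$-strong $4$-partition. The same holds for $3$-arc-strong $4$-partitions.
\end{corollary}

\begin{proof}
Both problems are in ${\cal NP}$. We may assume that $p\geq9$. As $p$ is fixed, $|{\cal S}|$ is constant and $|{\cal T}|=O(|E(G)|)$, so $D(G,p)$ can be built in polynomial time. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:red}, this is a reduction from graph $4$-colourability to either problem.
\end{proof}

By contrast, for $p\geq15$ and with $20$ parts in place of $4$, every instance is positive by Theorem~\ref{thm:main}.

\section{Remarks and open questions}\label{sec:rem}

The digraphs of Theorem~\ref{thm:two} are eulerian. Those of Theorem~\ref{thm:four} cannot be made so for large $p$, as the maximum cut argument of \cite{BHKY} shows.

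\begin{proposition}
Every $3k$-arc-strong eulerian digraph has a $k$-arc-strong $3$-partition.
\end{proposition}

\begin{proof}
Choose a colouring by $\mathbb{Z}_3$ with as few monochromatic arcs as possible. Let $X$ be a non-empty proper vertex set, with $d\geq3k$ arcs leaving it and therefore $d$ arcs entering it. Each of these $2d$ arcs is monochromatic for exactly one of the three shifts of the colours on $X$, and no other arc is affected by such a shift. So at most $2d/3$ of them are monochromatic. Hence at least $d/3\geq k$ arcs leaving $X$ join different parts.
\end{proof}

The main question left open is the least number of parts in Problem~\ref{prob}. Five parts suffice for the semi-degrees, by Lemma~\ref{lem:perron}. The obstruction of Section~\ref{sec:four} also stops at five, because it excludes only four colours from a vertex: those of its two neighbours on the path, of $I(v)$ and of $O(v)$.

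\begin{question}
Is there a function $f$ such that every $f(k)$-strong digraph has a $k$-strong $5$-partition?
\end{question}

By Theorem~\ref{thm:refine}, a positive answer to the next question would lower $20$ to $12$.

\begin{question}
Is there a function $g$ such that every digraph $D$ with $\delta^0(D)\geq g(k)$ has a $3$-partition $\cal P$ with $\delta^0(B_D({\cal P}))\geq k$?
\end{question}

Finally, the order of $D(K_5,p)$ is exponential in $p$. So a connectivity bound that guarantees a $2$-strong $3$-partition in all digraphs of order $n$ cannot be $o(\log n)$.

\begin{question}
Is there a constant $C$ such that every $C(k+\log n)$-strong digraph of order $n$ has a $k$-strong $3$-partition?
\end{question}

\end{document}
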